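\documentclass[preprint,12pt]{elsarticle}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Fp{\mathbb{F}_p}
\def\V{\mathfrak{V}}
\def\ph{\varphi}
\def\ga{\gamma}
\def\env#1{\langle #1 \rangle}

\begin{document}

\begin{frontmatter}

\title{On power identities in connected topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $x^n=e$ in a neighbourhood of the identity of a connected topological group. We prove that $x^n=e$ in the whole group if $n$ divides $6$. This answers Mycielski's question of 1957 on $x^3=e$ affirmatively, and we also answer his question on $gx^2=x^2g$ affirmatively. In the opposite direction, we construct contractible Polish counterexamples whenever $n$ is not square-free or has an odd divisor $\ge665$; this covers $n=4$ and every $n>1326$. For solvable groups the answer is complete: the identity always extends if and only if $n$ is square-free.
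\end{abstract}

\end{frontmatter}

\section*{Introduction}

By a theorem of Mycielski \cite{Mycielski1957}, an identity that is valid near $e$ in a connected group is valid everywhere, provided that the group is locally compact or abelian. For arbitrary connected groups he left open two test cases: the identity $x^3=e$, and the identity $gx^2=x^2g$ with a fixed element $g$. The problem for a general identity, which goes back to Aronszajn, is Question~2.48 of the Kourovka Notebook \cite{Kourovka}.

Zyabrev and Reznichenko \cite{ZR} solved the general problem negatively. For each odd $n\ge665$ they found a path-connected Hausdorff group in which $x^n=e$ holds near $e$ but not everywhere. Their proof depends on the structure of the infinite free Burnside groups. They observed that there is no such group for $n=2$, and they asked what happens for $2<n<665$ (in particular for $n=3$ and $n=4$), for even $n\ge665$, and for the identity $gx^2=x^2g$. They also asked whether a counterexample can be metrizable.

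We settle both of Mycielski's test cases, the question of metrizability, and all but finitely many exponents.

\begin{maintheorem}
Let $n\in\N$.
\begin{enumerate}
\item[\textup{(A)}] Suppose that $n$ is not square-free or has an odd divisor $\ge665$; this holds, for example, for $n=4$ and for all $n>1326$. Then there is a contractible and locally contractible Polish group $G$ with an invariant metric such that $x^n=e$ in a neighbourhood of $e$, but not in the whole of $G$. If $n$ is not square-free, then $G$ can be chosen solvable, of derived length at most $3$ and of prime-power exponent.
\item[\textup{(B)}] Let $G$ be a connected topological group in which $x^n=e$ in a neighbourhood of $e$. If $n$ divides $6$, or if $n$ is square-free and $G$ is solvable, then $x^n=e$ for all $x\in G$.
\item[\textup{(C)}] Let $G$ be a connected topological group, $g\in G$, and $n\in\{2,3\}$. If $gx^n=x^ng$ for all $x$ in a neighbourhood of $e$, then $gx^n=x^ng$ for all $x\in G$.
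\end{enumerate}
\end{maintheorem}

Thus the least exponent with a counterexample is $4$, and a solvable counterexample exists exactly when $n$ is not square-free. The bound $3$ on the derived length cannot be lowered (Proposition~\ref{p:metab}). For non-solvable groups we do not obtain a complete classification: the square-free $n$ whose odd part lies between $5$ and $663$ remain undecided.

The proof of (A) has a topological part (Proposition~\ref{p:A}) and an algebraic part (Proposition~\ref{p:B}). This division, the use of $n$th powers of elements of small Graev norm, and the algebraic condition that links the two parts are taken from \cite{ZR}. In the topological part we replace their closure argument by a metric estimate. In the algebraic part we use their lemma on Burnside groups for odd exponents $\ge665$, and a new family of finite $p$-groups for exponents that are not square-free. This family was suggested by the examples of Bryant \cite{Bryant1973} and Kleiman \cite{Kleiman1973} concerning the identities $(x_1^2\cdots x_k^2)^4=e$. Parts (B) and (C) rest on the fact that each term of the derived series and of the lower central series of a connected group is generated by commutators with arbitrarily small entries (Proposition~\ref{p:C}).

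\section{Notation and preliminaries}
\label{sec:prelim}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The derived series of $G$ is $G=G^{(0)}\supset G^{(1)}\supset\cdots$, and the lower central series is $G=\ga_1(G)\supset\ga_2(G)\supset\cdots$. For a word $w$ and a set $M\subset G$, let $w(M)$ be the subgroup generated by the values of $w$ with all arguments in $M$. For the word $x^n$ this subgroup is written $P_n(M)$. If $\V$ is a variety of groups, then $\V(G)$ is the corresponding verbal subgroup.

\emph{Outer commutator words} are defined recursively. A variable is such a word, and so is $[u,v]$ if $u$ and $v$ are outer commutator words in disjoint sets of variables. Each of the subgroups $G^{(d)}$ and $\ga_c(G)$ has the form $w(G)$ for an outer commutator word $w$.

\subsection{Local identities}

Topological groups are not assumed to be Hausdorff, so we may pass to the quotient by any normal subgroup. An identity holds \emph{locally} if it holds whenever all arguments lie in a suitable neighbourhood of $e$. Local identities are inherited by subgroups and by quotient groups.

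A connected group is generated by each neighbourhood of $e$. Its verbal subgroups are connected, because they are generated by unions of connected sets containing $e$.

\begin{lemma}\label{l:cons}
Let $G$ be a topological group belonging to a variety $\V$, and let $U$ be a neighbourhood of $e$. Suppose that $w=e$ is an identity of every group in $\V$ that satisfies $x^n=e$. Then $w(V)\subset P_n(U)$ for some neighbourhood $V$ of $e$.
\end{lemma}
\begin{proof}
In the free group $\Phi$ on the variables of $w$ we have $w=f_1^n\cdots f_l^n\,v$, where $f_j\in\Phi$ and $v\in\V(\Phi)$. The word $v$ vanishes on $G$. By continuity, there is a neighbourhood $V$ such that all $f_j$ take values in $U$ when their arguments lie in $V$.
\end{proof}

\subsection{Groups of finite exponent}

We need three classical results.

\begin{fact}[\cite{LeviWaerden1933,HallHigman1956,Hall1958}]\label{f:six}
Every group satisfying $x^3=e$ is nilpotent of class at most $3$. Every group satisfying $x^6=e$ is solvable of derived length at most $4$.
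\end{fact}

\begin{fact}[Higgins \cite{Higgins1954}]\label{f:higgins}
For every prime $p$ and every $d$ there is $c$ such that all solvable groups of derived length at most $d$ satisfying $x^p=e$ are nilpotent of class at most $c$.
\end{fact}
Higgins's theorem is stated for Engel Lie rings. Fact~\ref{f:higgins} is its standard application to the associated Lie rings of finitely generated subgroups, which satisfy the $(p-1)$th Engel identity.

\begin{fact}[{a special case of \cite[Theorem~B]{HallHigman1956}}]\label{f:hh}
Let $L$ be a finite solvable linear group over $\Fp$. Suppose that $L$ has abelian Sylow $2$-subgroups and no nontrivial normal $p$-subgroup. Then $(h-1)^{p-1}\ne0$ for every $h\in L$ of order $p$.
\end{fact}

\section{Reduction to four propositions and proof of the theorem}
\label{sec:red}

Let $\Phi_m$ be the free group on $g_1,\dots,g_m$, and put $a_m=g_1g_2\cdots g_m$. As in \cite{ZR}, let $W_m$ be the set of those $b\in\Phi_m$ in which at least one of the generators has exponent sum $0$.

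\begin{definition}\label{d:S}
A variety $\V$ \emph{satisfies condition} $(\mathrm S_n)$ if for every $m\ge1$ there are a group $\Gamma\in\V$ and a homomorphism $\ph\colon\Phi_m\to\Gamma$ such that
\[
\ph(b)^n=e\quad\text{for all }b\in W_m,\qquad \ph(a_m)^n\ne e.
\]
\end{definition}

The next four propositions are proved in \S\S\ref{sec:A}--\ref{sec:D}, in this order.

\begin{proposition}\label{p:A}
If $\V$ satisfies $(\mathrm S_n)$, then $\V$ contains a contractible and locally contractible Polish group with an invariant metric in which $x^n=e$ holds locally but not everywhere.
\end{proposition}

\begin{proposition}\label{p:B}
\textup{(a)} Let $p$ be a prime and $n=p^{s+1}k$, where $s\ge1$ and $p\nmid k$. Then the variety of solvable groups of derived length at most $3$ and of exponent dividing $p^{s+2}$ satisfies $(\mathrm S_n)$.

\textup{(b)} If $n$ has an odd divisor $\ge665$, then the variety of all groups satisfies $(\mathrm S_n)$.
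\end{proposition}

\begin{proposition}\label{p:C}
Let $G$ be a connected group, and let $U$ be a neighbourhood of $e$.

\textup{(a)} $w(U)=w(G)$ for every outer commutator word $w$.

\textup{(b)} Suppose that $G$ belongs to a variety $\V$ in which all groups satisfying $x^n=e$ are nilpotent of class at most $c$. Then $P_n(U)=P_n(G)$.
\end{proposition}

\begin{proposition}\label{p:D}
Let $n$ be square-free. If $x^n=e$ holds locally in a connected solvable group, then it holds in the whole group.
\end{proposition}

\begin{proof}[Proof of the theorem]
Part (A) follows from Propositions~\ref{p:A} and~\ref{p:B}. Note that a square-free number $n>1326$ has odd part greater than $663$, and hence at least $665$.

For solvable $G$, part (B) is Proposition~\ref{p:D}. Let $n$ divide $6$, and let $w$ be the outer commutator word defining the fourth derived subgroup. By Fact~\ref{f:six} and Lemma~\ref{l:cons}, $w(V)=\{e\}$ for some neighbourhood $V$ of $e$. Proposition~\ref{p:C}(a) gives $G^{(4)}=\{e\}$, so Proposition~\ref{p:D} applies again.

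In (C), the centralizer of $g$ contains $P_n(U)$ for some neighbourhood $U$ of $e$. Groups of exponent $2$ are abelian, and groups of exponent $3$ have class at most $3$. Hence $P_n(U)=P_n(G)$, by Proposition~\ref{p:C}(b) for the variety of all groups.
\end{proof}

\section{Construction of the Polish group}
\label{sec:A}

Throughout this section $\V$ is a variety satisfying $(\mathrm S_n)$.

\subsection{The norm and the subgroup $H$}

Let $F$ be the free group with basis $\{x_t:0<t\le1\}$, and put $x_0=e$. A \emph{decomposition} of $g\in F$ is an equality
\[
g=\prod_{j=1}^r\bigl(x_{\alpha_j}^{-1}x_{\beta_j}\bigr)^{u_j},\qquad \alpha_j,\beta_j\in[0,1],\quad u_j\in F,
\]
and its \emph{cost} is $\sum_j|\alpha_j-\beta_j|$. Let $N(g)$ be the infimum of the costs of the decompositions of $g$. This is the Graev norm \cite{Graev1948}. We need only the evident relations
\[
N(e)=0,\qquad N(gh)\le N(g)+N(h),\qquad N(g^{-1})=N(g^h)=N(g),
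\]
which say that $N$ is an invariant pseudonorm.

Let $H$ be the subgroup generated by $\V(F)$ and by all $y^n$ with $N(y)<1/2$. It is normal in $F$.

\begin{lemma}\label{l:dist}
$N(x_1^nh)\ge1/2$ for all $h\in H$.
\end{lemma}
\begin{proof}
Otherwise we can write
\begin{equation}\label{e:rel}
x_1^n=z\,y_1^n\cdots y_k^n\,v,\qquad N(z)<\tfrac12,\quad N(y_j)<\tfrac12,\quad v\in\V(F).
\end{equation}
Fix decompositions of $z,y_1,\dots,y_k$, each of cost less than $1/2$. Choose points $0=t_0<t_1<\dots<t_l=1$ that include all indices of letters occurring in these decompositions, and such that $v\in\V(F_0)$, where $F_0=\env{x_{t_1},\dots,x_{t_l}}$. The elements $f_i=x_{t_{i-1}}^{-1}x_{t_i}$ form a basis of $F_0$, and $x_1=f_1\cdots f_l$.

Say that one of the fixed decompositions \emph{covers} $i$ if, for some $j$, the segment $[t_{i-1},t_i]$ lies between $\alpha_j$ and $\beta_j$. The segments covered by a decomposition have total length less than $1/2$. Moreover, the decomposed element lies in the normal closure in $F_0$ of those $f_i$ for which $i$ is covered.

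Let $i_1<\dots<i_m$ be the indices not covered by the decomposition of $z$. Their segments have total length greater than $1/2$; in particular, $m\ge1$. Define $\pi\colon F_0\to\Phi_m$ by sending $f_{i_r}$ to $g_r$ and all other $f_i$ to $e$. Then $\pi(z)=e$ and $\pi(x_1)=a_m$.

Comparing lengths, we see that the decomposition of $y_j$ fails to cover some $i_r$. Hence $g_r$ has exponent sum $0$ in $\pi(y_j)$, so $\pi(y_j)\in W_m$. Now take $\ph$ from Definition~\ref{d:S} and apply $\ph\circ\pi$ to \eqref{e:rel}. Every factor on the right goes to $e$, whereas the left side goes to $\ph(a_m)^n\ne e$. This is a contradiction.
\end{proof}

\subsection{The completion and the proof of Proposition~\ref{p:A}}

\begin{proof}[Proof of Proposition~\ref{p:A}]
Since $H$ is normal, $\|g\|=\inf_{h\in H}N(gh)$ is an invariant pseudonorm on $F$. The elements with $\|g\|=0$ form a normal subgroup containing $H$, and the quotient by this subgroup has the invariant metric $d(g,g')=\|g^{-1}g'\|$. Inversion is an isometry, and $d(ab,a'b')\le d(a,a')+d(b,b')$. Therefore the metric completion $G$ of the quotient is a topological group with a complete invariant metric, which we also denote by $d$. Let $\iota\colon F\to G$ be the natural homomorphism.

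The countable subgroup generated by the $\iota(x_t)$ with rational $t$ is dense, so $G$ is Polish. The identities of $\V$ hold in the dense subgroup $\iota(F)$, so $G\in\V$.

If $\|g\|<1/2$, then $\iota(g)=\iota(y)$ for some $y$ with $N(y)<1/2$, and thus $\iota(g)^n=e$. By continuity, $x^n=e$ on the open ball of radius $1/2$ about $e$. On the other hand, $\iota(x_1)^n\ne e$ by Lemma~\ref{l:dist}.

For $\lambda\in[0,1]$, let $\theta_\lambda$ be the endomorphism of $F$ given by $x_t\mapsto x_{\lambda t}$. It does not increase the cost of a decomposition. Hence $N(\theta_\lambda g)\le N(g)$, $\theta_\lambda(H)\subset H$, and $\|\theta_\lambda g\|\le\|g\|$. So $\theta_\lambda$ induces a $1$-Lipschitz endomorphism $\Theta_\lambda$ of $G$. If $g$ is a word of length $r$, then
\[
d\bigl(\Theta_\lambda\iota(g),\Theta_\mu\iota(g)\bigr)\le r|\lambda-\mu|.
\]
As $\iota(F)$ is dense and all $\Theta_\lambda$ are $1$-Lipschitz, the map $(\lambda,x)\mapsto\Theta_\lambda x$ is continuous. Here $\Theta_1$ is the identity map, $\Theta_0$ is constant, and every $\Theta_\lambda$ maps each ball about $e$ into itself. Thus $G$ and all these balls are contractible.
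\end{proof}

\section{Varieties satisfying $(\mathrm S_n)$}
\label{sec:B}

\subsection{A family of finite $p$-groups}
\label{ss:pgroups}

Let $n=p^{s+1}k$ be as in Proposition~\ref{p:B}(a). Put $q=p^s$ and $r=q/p$, and fix $m\ge1$. Let
\[
B=(\Z/p\Z)^m,\qquad c=(1,\dots,1)\in B,\qquad C=\env c.
\]
Let $\Lambda$ be the quotient of the commutative polynomial ring $\Fp[X_h,Y_h:h\in B]$ by the ideal spanned by the monomials of degree greater than $q$. To a function $u\colon B\to\Fp$ we attach the linear forms
\[
X(u)=\sum_{h\in B}u(h)X_h,\qquad Y(u)=\sum_{h\in B}u(h)Y_h.
\]

Let $A$ be the set of matrices
\begin{equation}\label{e:matrix}
x=\begin{pmatrix}1+f&g\\0&1\end{pmatrix},\qquad f,g\in\Lambda,
\end{equation}
in which $f$ and $g$ have no constant term and have linear parts $X(u)$ and $Y(u)$ for one and the same function $u=u_x$. Linear parts add under matrix multiplication. Hence $A$ is a finite group and $u_{xy}=u_x+u_y$. It is metabelian, being a subgroup of the affine group of a commutative ring.

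An element $b\in B$ acts on $\Lambda$, and hence on $A$, by $X_h\mapsto X_{h+b}$, $Y_h\mapsto Y_{h+b}$. Let $E=A\rtimes B$, with multiplication $(x,b)(x',b')=(x\cdot b(x'),b+b')$. The derived length of $E$ is at most $3$.

The matrices \eqref{e:matrix} with $f$ and $g$ homogeneous of degree $q$ form a subgroup $Z\subset A$. It is isomorphic to the additive group of such pairs $(f,g)$, so it has exponent $p$. In characteristic $p$ we have $x^q=1+(x-1)^q$. Therefore, with $u=u_x$,
\begin{equation}\label{e:power}
x^q=\begin{pmatrix}1+f^q&f^{q-1}g\\0&1\end{pmatrix}
=\begin{pmatrix}1+X(u)^q&X(u)^{q-1}Y(u)\\0&1\end{pmatrix}\in Z.
\end{equation}
Since $\ga^p\in A$ for every $\ga\in E$, the exponent of $E$ divides $p^2q=p^{s+2}$.

For $u\colon B\to\Fp$, put
\[
Q(u)=\sum_{D\in B/C}\ \prod_{h\in D}u(h).
\]

\begin{lemma}\label{l:chi}
There is a homomorphism $\chi\colon Z\to\Fp$ such that $\chi(x^q)=Q(u_x)$ for all $x\in A$.
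\end{lemma}
\begin{proof}
In each coset $D\in B/C$ choose an element $d$, and consider the monomial
\[
\mu_D=Y_d\,X_d^{r-1}\prod_{h\in D\setminus\{d\}}X_h^r
\]
of degree $q$. As $r$ is a power of $p$ and $u(h)^r=u(h)$, we have
\[
X(u)^{q-1}=X(u)^{r-1}\Bigl(\sum_{h\in B}u(h)X_h^r\Bigr)^{p-1}.
\]
All exponents in the first factor are less than $r$, and all exponents in the second are divisible by $r$. So the coefficient of $\mu_D$ in $X(u)^{q-1}Y(u)$ equals
\[
u(d)\cdot u(d)^{r-1}\cdot(p-1)!\prod_{h\in D\setminus\{d\}}u(h)=-\prod_{h\in D}u(h).
\]
Define $\chi$ on a matrix of $Z$ as minus the sum of the coefficients of all the $\mu_D$ in its entry $g$. The claim now follows from \eqref{e:power}.
\end{proof}

\begin{lemma}\label{l:orbit}
Let $\ga=(x,b)\in E$. Then $\ga^n\in Z$, and the following hold.
\begin{enumerate}
\item[\textup{(a)}] If $b=0$ or $b\notin C$, then $\chi(\ga^n)=0$.
\item[\textup{(b)}] If $b=c$ and $u_x$ is the indicator function of $\{0\}$, then $\chi(\ga^n)\ne0$.
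\end{enumerate}
\end{lemma}
\begin{proof}
The element $y=\ga^p$ lies in $A$, and
\[
u_y(h)=\sum_{j=0}^{p-1}u_x(h-jb).
\]
We have $\ga^n=(y^q)^k\in Z$, and $\chi(\ga^n)=kQ(u_y)$ by Lemma~\ref{l:chi}.

If $b=0$, then $u_y=0$. If $b\notin C$, then translation by $b$ splits $B/C$ into orbits of size $p$. The function $u_y$ is invariant under this translation, so the $p$ terms of $Q(u_y)$ that belong to one orbit are equal. In both cases $Q(u_y)=0$.

In (b), $u_y$ is the indicator function of $C$. Hence $Q(u_y)=1$ and $\chi(\ga^n)=k\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:B}\textup{(a)}]
The elements $\ga=(x,b)$ with $b\notin C\setminus\{0\}$ form a union of conjugacy classes of $E$. Their $n$th powers therefore generate a normal subgroup $K$, and $K\subset\ker\chi$ by Lemma~\ref{l:orbit}(a). The group $\Gamma=E/K$ lies in the required variety.

Take $x\in A$ as in Lemma~\ref{l:orbit}(b), and let $b_1,\dots,b_m$ be the standard basis of $B$. Define $\psi\colon\Phi_m\to E$ by $\psi(g_1)=(x,b_1)$ and $\psi(g_i)=(1,b_i)$ for $i>1$. Then $\psi(a_m)=(x,c)$, so $\psi(a_m)^n\notin K$. For $w\in W_m$, the image of $\psi(w)$ in $B$ has a zero coordinate, while no element of $C\setminus\{0\}$ has one. Hence $\psi(w)^n\in K$. The composition of $\psi$ with $E\to\Gamma$ is the required homomorphism.
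\end{proof}

\subsection{Multiples of large odd exponents}

The following result is deduced in \cite{ZR} from theorems of Adian \cite{Adian1975} and of Adian and Atabekyan \cite{AdianAtabekyan2018}. It is the only place where infinite Burnside groups enter our proof.

\begin{fact}[{\cite[Lemma~4.5]{ZR}}]\label{f:zr}
If $n\ge665$ is odd and $m\ge1$, then $a_m^n\notin P_n(W_m)$.
\end{fact}

\begin{lemma}\label{l:mult}
If the variety of all groups satisfies $(\mathrm S_n)$, then it satisfies $(\mathrm S_{nk})$ for every $k\in\N$.
\end{lemma}
\begin{proof}
Take $\ph\colon\Phi_m\to\Gamma$ as in Definition~\ref{d:S}, and put $\alpha=\ph(a_m)$. Let $R$ be the additive group of the group ring $(\Z/k\Z)[\Gamma]$, on which $\Gamma$ acts by left multiplication. Define $\ph'\colon\Phi_m\to R\rtimes\Gamma$ by $\ph'(g_1)=(1,\ph(g_1))$ and $\ph'(g_i)=(0,\ph(g_i))$ for $i>1$.

For $b\in W_m$ we have $\ph'(b)^n\in R$, so $\ph'(b)^{nk}=e$. Further, $\ph'(a_m)=(1,\alpha)$. If $\alpha$ has infinite order, then so does $(1,\alpha)$. If $\alpha$ has finite order $d$, then
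\[
(1,\alpha)^d=(1+\alpha+\dots+\alpha^{d-1},e)
\]
has order $k$, so $(1,\alpha)$ has order $dk$. Since $d\nmid n$, we get $dk\nmid nk$. In either case $\ph'(a_m)^{nk}\ne e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:B}\textup{(b)}]
Let $l\ge665$ be an odd divisor of $n$. The subgroup $P_l(W_m)$ is normal, because $W_m$ is closed under conjugation. By Fact~\ref{f:zr}, the quotient maps $\Phi_m\to\Phi_m/P_l(W_m)$ give $(\mathrm S_l)$. Now apply Lemma~\ref{l:mult}.
\end{proof}

\section{Subgroups generated by small values of words}
\label{sec:C}

\subsection{Outer commutator words}

The following expansion is a standard piece of commutator calculus.

\begin{lemma}\label{l:expand}
Let $w(x_1,\dots,x_k)$ be an outer commutator word, and let $1\le i\le k$. There are words $c_1,\dots,c_k$ in $x_1,\dots,x_k,y$ such that
\[
w(x_1,\dots,yx_i,\dots,x_k)=w(x_1^{c_1},\dots,y^{c_i},\dots,x_k^{c_k})\,w(x_1,\dots,x_k),
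\]
where $yx_i$ and $y^{c_i}$ stand in the $i$th place.
\end{lemma}
\begin{proof}
This is clear for $k=1$. Let $w=[u,v]$. By induction, the substitution $x_i\mapsto yx_i$ replaces $u$ by $u'u$ or $v$ by $v'v$, where $u'$ or $v'$ is a value of the required form. We have
\[
[u'u,v]=[u',v]^u\,w,\qquad [u,v'v]=[u,v']^{vw^{-1}}\,w.
\]
It remains to note that conjugating a value of a word amounts to conjugating each of its arguments.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:C}\textup{(a)}]
Let $w$ have $k$ variables, and put $S=w(U)$. Call a point of the Cartesian power $G^k$ \emph{good} if $w$ maps some neighbourhood of this point into $S$. The set of good points is open. We show by induction on $i$ that all points of the form $(a_1,\dots,a_i,e,\dots,e)$ are good. For $i=0$ this holds by the definition of $S$, and the case $i=k$ gives the proposition.

Assume the claim for $i-1$. Fix $a_1,\dots,a_{i-1}$ and put
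\[
\xi(b)=(a_1,\dots,a_{i-1},b,e,\dots,e),\qquad Y=\{b\in G:\xi(b)\text{ is good}\}.
\]
The set $Y$ is open and contains $e$. As $G$ is connected, it suffices to prove that $Y$ is closed.

Let $b$ lie in the closure of $Y$. For $x\in G^k$ and $y\in G$, put
\[
\tau_y(x)=(x_1,\dots,yx_i,\dots,x_k),\qquad \kappa(x,y)=(x_1^{c_1},\dots,y^{c_i},\dots,x_k^{c_k}),
\]
with $c_j$ as in Lemma~\ref{l:expand}. The coordinates of $\kappa(\xi(b),e)$ in places $i,\dots,k$ equal $e$, so this point is good by the induction hypothesis. Since $\kappa$ is continuous, there are neighbourhoods $O$ of $\xi(b)$ and $V$ of $e$ such that $w(\kappa(x,y))\in S$ for $x\in O$ and $y\in V$. By Lemma~\ref{l:expand},
\begin{equation}\label{e:coset}
w(\tau_y(x))\in S\,w(x)\qquad(x\in O,\ y\in V).
\end{equation}
Choose $y\in V$ with $yb\in Y$. The continuous map $\tau_y$ sends $\xi(b)$ to the good point $\xi(yb)$. Hence $w(\tau_y(x))\in S$ for all $x$ near $\xi(b)$. By \eqref{e:coset}, $w(x)\in S$ for all $x$ near $\xi(b)$, that is, $b\in Y$.
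\end{proof}

\subsection{Powers modulo a term of the lower central series}

The next lemma uses a familiar device of Higman \cite{Higman1959}.

\begin{lemma}\label{l:higman}
Modulo $\ga_m(\Phi_m)$, the element $a_m^n$ is a product of elements of the form $(g_{i_1}\cdots g_{i_l})^{\pm n}$, where $i_1<\dots<i_l$ and $l<m$.
\end{lemma}
\begin{proof}
Let $\pi_i$ be the endomorphism of $\Phi_m$ that sends $g_i$ to $e$ and fixes the other generators. These endomorphisms are idempotent and commute with one another. Put
\[
w_0=a_m^n,\qquad w_i=w_{i-1}\,\pi_i(w_{i-1})^{-1}\quad(1\le i\le m).
\]
By induction on $i$, we have $\pi_j(w_i)=e$ for $j\le i$, and $w_i$ is $a_m^n$ times a product of elements of the stated form.

Since $w_m$ is killed by every $\pi_j$, each nonconstant monomial in its Magnus expansion contains all $m$ variables. By Magnus's theorem \cite[Chapter~5]{MKS}, $w_m\in\ga_m(\Phi_m)$.
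\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:C}\textup{(b)}]
Put $S=P_n(U)$. Apply Lemma~\ref{l:cons} and part (a) to the word defining $\ga_{c+1}$. This gives $\ga_{c+1}(G)\subset S$.

Choose a symmetric neighbourhood $V$ of $e$ such that all products of at most $c$ elements of $V$ lie in $U$. Every $x\in G$ has the form $v_1\cdots v_m$ with $v_i\in V$. We prove that $x^n\in S$ by induction on $m$. For $m\le c$ this is clear. For $m>c$, Lemma~\ref{l:higman} expresses $x^n$ through an element of $\ga_m(G)\subset S$ and the $n$th powers of shorter products, which lie in $S$ by induction.
\end{proof}

\section{Solvable groups and square-free exponents}
\label{sec:D}

\begin{lemma}\label{l:series}
Let $G$ be a connected solvable group in which $x^n=e$ holds locally. Then all factors of the derived series satisfy $x^n=e$, and this series can be refined to a series
\[
G=G_0\supset G_1\supset\dots\supset G_t=\{e\}
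\]
of connected normal subgroups whose factors are elementary abelian. In particular, $G$ is locally finite, and its exponent divides a power of $n$.
\end{lemma}
\begin{proof}
The group $G^{(i)}$ is connected, so it is generated by elements satisfying $x^n=e$. Hence its abelian quotient $G^{(i)}/G^{(i+1)}$ satisfies this identity. Take a chain of divisors from $1$ to $n$ in which each successive ratio is prime, and insert the subgroups $G^{(i+1)}P_l(G^{(i)})$ for $l$ in this chain. They are verbal in $G^{(i)}$, and so they are connected and normal in $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:D}]
Let $G$ be the group in question, and let $x^n=e$ on a neighbourhood $U$ of $e$. We use induction on the derived length; the trivial group needs no proof. Let $A$ be the last nontrivial term of the derived series. The group $G/A$ satisfies $x^n=e$ by induction, and $A$ satisfies it by Lemma~\ref{l:series}. So the exponent of $G$ divides $n^2$. Fix a prime $p\mid n$. It suffices to show that $x^p=e$ for every $p$-element $x$ of $G$.

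Take a series $(G_i)$ as in Lemma~\ref{l:series}. Let $M$ be the direct sum of those factors $G_i/G_{i+1}$ that are $p$-groups. It is a vector space over $\Fp$ on which $G$ acts by conjugation; let $D$ be the kernel of this action. The abelian group $A$ is a term of the series, so it acts trivially on every factor. Thus $A\subset D$, and $G/D$ satisfies $x^n=e$.

Choose a neighbourhood $V$ of $e$ with $VV\subset U$. Let $T=\{h\in V:h^p=e\}$, and let $P$ be the normal closure of $D\cup T$ in $G$.

\emph{Step 1: $(h-1)^{p-1}=0$ on $M$ for every $h\in T$.} Let $G_i/G_{i+1}$ be a summand of $M$, and let $a\in G_i\cap V$. Then
\[
e=(ha)^n=h^n\,a^{h^{n-1}}\cdots a^ha,\qquad h^n=e.
\]
So the image of $a$ in $M$ is annihilated by the operator
\[
1+h+\dots+h^{n-1}=\frac np\,(1+h+\dots+h^{p-1})=\frac np\,(h-1)^{p-1}.
\]
Here $n/p$ is prime to $p$. The connected group $G_i$ is generated by $G_i\cap V$, and the claim follows.

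\emph{Step 2: $P/D$ is a $p$-group.} Let $L\subset G/D$ be generated by the images of finitely many conjugates of elements of $T$. Then $L$ is finite and solvable. Its exponent is square-free, so its Sylow $2$-subgroups are abelian. Choose a finite-dimensional $L$-submodule $M_0\subset M$ on which $L$ acts faithfully.

The image of $L$ in the general linear group of a composition factor of $M_0$ is irreducible, so it has no nontrivial normal $p$-subgroup. By Step~1 and Fact~\ref{f:hh}, the generators of $L$ act trivially on this factor. Thus $L$ acts trivially on all composition factors of $M_0$, and therefore $L$ is a $p$-group.

\emph{Step 3: $P$ contains all $p$-elements of $G$.} For $g$ near $e$ we have $g^{n/p}\in T$. So $x^{n/p}=e$ holds locally in $G/P$. By Lemma~\ref{l:series}, $G/P$ has no element of order $p$.

\emph{Step 4: the elements of $D$ of order prime to $p$ form a subgroup $O$.} Let $L$ be a finite subgroup of $D$. Every factor of the normal series $(L\cap G_i)$ either has order prime to $p$ or is centralized by $L$. Hence all chief factors of $L$ of order divisible by $p$ are central, and so $L$ has a normal $p$-complement (see \cite[Chapter~VI, \S5]{Huppert}). Since $D$ is locally finite, the claim follows. Clearly, $O$ is normal in $G$ and $D/O$ is a $p$-group. By Step~2, $P/O$ is a $p$-group as well.

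\emph{Step 5: conclusion.} Put $l=(n/p)^2$. Since the exponent of $G$ divides $n^2$, the $p$-elements of $G$ are exactly its $l$th powers. They generate the verbal subgroup $J=P_l(G)$, which is connected and, by Step~3, lies in $P$. Thus $J/(J\cap O)$ is a connected solvable $p$-group. It satisfies $x^n=e$ locally, and hence it satisfies $x^p=e$ locally.

By Fact~\ref{f:higgins} and Proposition~\ref{p:C}(b), applied to a variety of solvable groups of bounded derived length, $J/(J\cap O)$ satisfies $x^p=e$ everywhere. So for every $p$-element $x\in G$ we have $x^p\in O$, which forces $x^p=e$.
\end{proof}

\section{Remarks and questions}
\label{sec:remarks}

We first show that derived length $3$ in part (A) is the least possible. We use the Noetherian property behind Cohen's finite basis theorem for metabelian varieties.

\begin{fact}[Cohen \cite{Cohen1967}; see also \cite{NagelRomer2019} for the underlying result on modules]\label{f:cohen}
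Let $\Psi$ be the free metabelian group on $y_1,y_2,\dots$. The ascending chain condition holds for those normal subgroups of $\Psi$ that are invariant under all endomorphisms $y_i\mapsto y_{\sigma(i)}$, where $\sigma\colon\N\to\N$ is strictly increasing.
\end{fact}

\begin{proposition}\label{p:metab}
Every identity $w=e$ that holds locally in a connected metabelian group holds in the whole group.
\end{proposition}
\begin{proof}
Let $N_j$ be the normal closure in $\Psi$ of the values of $w$ at words of length at most $j$. By Fact~\ref{f:cohen}, there is $j$ with $N_j=\bigcup_iN_i=w(\Psi)$. Let $G$ be the given group, and let $w(U)=\{e\}$ for a neighbourhood $U$ of $e$. Choose a symmetric neighbourhood $V$ of $e$ such that all products of at most $j$ elements of $V$ lie in $U$.

Any finite subset of $G$ lies in the image of a homomorphism $\Psi\to G$ that sends every $y_i$ into $V$. Such a homomorphism kills $N_j=w(\Psi)$, so its image satisfies $w=e$.
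\end{proof}

\begin{remark}
Let $n$ be divisible by $p^2$. The groups $\Gamma$ of \S\ref{ss:pgroups} are finite $p$-groups that do not satisfy $x^n=e$, although the proportion of solutions of this equation in $\Gamma$ is at least $1-(p-1)p^{-m}$. In particular, the proportion of solutions of $x^4=e$ in a finite group can be arbitrarily close to $1$ without being equal to $1$.
\end{remark}

\begin{remark}
For each of the undecided exponents, Propositions~\ref{p:C}(a) and~\ref{p:D} show that a counterexample could not satisfy any solvability identity, even locally. The free Burnside groups are known to be infinite for some of these exponents, for instance for odd $n\ge557$ \cite{ART}. We do not know whether the methods of \cite{ART} yield $(\mathrm S_n)$. By Lemma~\ref{l:mult} and Proposition~\ref{p:A}, a proof of $(\mathrm S_n)$ for one $n$ would give counterexamples for all its multiples.
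\end{remark}

\begin{question}
Let $n$ be a square-free number whose odd part lies between $5$ and $663$. Can $x^n=e$ hold locally, but not everywhere, in a connected group? The first open case is $n=5$.
\end{question}

\begin{question}
Does Proposition~\ref{p:D} remain true with ``locally finite'' in place of ``solvable''?
\end{question}

\begin{thebibliography}{99}

\bibitem{Adian1975}
S.\,I.~Adian, \emph{The Burnside Problem and Identities in Groups}, Nauka, Moscow, 1975; English transl.: Springer, Berlin, 1979.

\bibitem{AdianAtabekyan2018}
S.\,I.~Adian, V.\,S.~Atabekyan, Central extensions of free periodic groups, Sb. Math. 209 (2018) 1677--1689.

\bibitem{ART}
A.~Atkarskaya, E.~Rips, K.~Tent, The Burnside problem for odd exponents, arXiv:2303.15997.

\bibitem{Bryant1973}
R.\,M.~Bryant, Some infinitely based varieties of groups, J. Austral. Math. Soc. 16 (1973) 29--32.

\bibitem{Cohen1967}
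D.\,E.~Cohen, On the laws of a metabelian variety, J. Algebra 5 (1967) 267--273.

\bibitem{Graev1948}
M.\,I.~Graev, Free topological groups, Izv. Akad. Nauk SSSR Ser. Mat. 12 (1948) 279--324.

\bibitem{Hall1958}
M.~Hall, Jr., Solution of the Burnside problem for exponent six, Illinois J. Math. 2 (1958) 764--786.

\bibitem{HallHigman1956}
P.~Hall, G.~Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, Proc. London Math. Soc. (3) 6 (1956) 1--42.

\bibitem{Higgins1954}
P.\,J.~Higgins, Lie rings satisfying the Engel condition, Proc. Cambridge Philos. Soc. 50 (1954) 8--15.

\bibitem{Higman1959}
G.~Higman, Some remarks on varieties of groups, Quart. J. Math. Oxford (2) 10 (1959) 165--178.

\bibitem{Huppert}
B.~Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{Kourovka}
E.\,I.~Khukhro, V.\,D.~Mazurov (Eds.), \emph{Unsolved Problems in Group Theory. The Kourovka Notebook}, arXiv:1401.0300.

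\bibitem{Kleiman1973}
Yu.\,G.~Kleiman, On a basis of the product of varieties of groups, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973) 95--97.

\bibitem{LeviWaerden1933}
F.~Levi, B.\,L.~van der Waerden, \"Uber eine besondere Klasse von Gruppen, Abh. Math. Sem. Univ. Hamburg 9 (1933) 154--158.

\bibitem{MKS}
W.~Magnus, A.~Karrass, D.~Solitar, \emph{Combinatorial Group Theory}, Interscience, New York, 1966.

\bibitem{Mycielski1957}
J.~Mycielski, On the extension of equalities in connected topological groups, Fund. Math. 44 (1957) 300--302.

\bibitem{NagelRomer2019}
U.~Nagel, T.~R\"omer, FI- and OI-modules with varying coefficients, J. Algebra 535 (2019) 286--322.

\bibitem{ZR}
I.\,N.~Zyabrev, E.\,A.~Reznichenko, On identities in connected topological groups, arXiv:2406.05203 (revised version, with the bound $n\ge665$).

\end{thebibliography}

\end{document}
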